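\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{hypothesis}[thm]{Hypothesis}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{thmstar}{Theorem}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\newcommand{\nf}{\mathop{\mathpalette\Ind{}}\nolimits}
\newcommand{\nff}{\nf^{\mathrm{fin}}}
\newcommand{\sea}{\mathfrak{C}}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\rest}{\upharpoonright}
\newcommand{\gtp}{\operatorname{gtp}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\Ksat}[1]{K^{#1\text{-sat}}}
\newcommand{\Ks}{K^{\ast}}
\newcommand{\possible}{\smallskip\noindent\underline{This is possible.} }
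\newcommand{\enough}{\smallskip\noindent\underline{This is enough.} }

\title[Global independence without frames]{Global independence in abstract elementary classes without frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of Vasey's theorem that a fully tame and short superstable abstract elementary class (AEC) with amalgamation has a fully good independence relation on its sufficiently saturated models. The proof works with coheir alone and uses no theory of good frames. It also removes the hypothesis of dense type-locality, which answers a question of Vasey. In particular:

\begin{thmstar}
Let $K$ be a fully tame and short AEC with amalgamation which is categorical in unboundedly many cardinals. Then on some tail $K_{\ge\lambda}$, coheir behaves like forking in a superstable first-order theory, for types of every length.
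\end{thmstar}
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Forking in a first-order theory has finite character, and nonforking extensions exist by compactness. In an AEC both properties are in doubt. The natural substitute for forking is $(<\kappa)$-coheir, studied by Makkai and Shelah \cite{ms} and by Boney and Grossberg \cite{bg}. In a fully tame and short AEC without the order property, it is symmetric, transitive, and stationary \cite{inf}. However its definition only involves sets of size less than $\kappa$. This says nothing about unions of short chains, and it does not produce extensions of long types.

The main theorem of \cite{indep} (Theorem 15.1 there) overcomes these problems. Assuming superstability and a further hypothesis called dense type-locality, it shows that the class of sufficiently saturated models is \emph{fully good} (Definition \ref{good-def}). We prove the following version. Here $\kappa_r$ is the least regular cardinal $\ge\kappa$, and $h(\chi):=\beth_{(2^\chi)^+}$.

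\medskip
\noindent\textbf{Theorem \ref{main}.}
Let $K$ be a fully $(<\kappa)$-tame and short AEC with amalgamation, and let $n<\omega$.
\begin{enumerate}
\item If $K$ is $\mu$-superstable and $\mu$-tame, $\kappa=\beth_\kappa>\mu$, and $\lambda:=(\mu^{<\kappa_r})^{+(n+1)}$, then $\Ksat{\lambda}$ is fully good.
\item If $K$ is $\kappa$-strongly $\mu$-superstable and $\lambda:=(\mu^{<\kappa_r})^{+(n+1)}$, then $\Ksat{\lambda}$ is fully good.
\item If $\kappa=\beth_\kappa>\LS(K)$ and $K$ is categorical in some $\mu>\lambda_0:=(\kappa^{<\kappa_r})^{+n}$, then $K_{\ge\min(\mu,h(\lambda_0))}$ is fully good.
\end{enumerate}
\medskip

The three parts of \cite[Theorem 15.1]{indep} are the cases $n=6,5,5$, with dense type-locality added. Thus that hypothesis is unnecessary, which answers \cite[Question 15.5]{indep}. The $\mu$-tameness in (1) is not displayed in the original statement, but it is used in the original proof and cannot be omitted; see Remark \ref{tame-rmk}.

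Let us recall the route taken in \cite{indep}. One builds a good frame, using a theorem of Boney and Vasey on unions of saturated models \cite{bvsat}, and shows that the frame is $\omega$-successful. Shelah's construction \cite[Section II.6]{shbook} then gives a nonforking relation on models. Its continuity is imported from \cite[Claim III.8.19]{shbook}, which rests on the structure theory of the preceding sections of that chapter and is applied to the third successor of the frame. Finally the relation is extended to larger models, and then to longer types. We know of no earlier proof that avoids this machinery. Later accounts \cite{primes}, \cite[Appendix A]{univ} do without dense type-locality by weakening the extension property.

Here coheir is the only independence relation that we develop. The central step is a form of finite character. Let $Q\le P$ be saturated models of a suitable size. Call an independent set $J$ of finite tuples from $P$ a \emph{basis} of $P$ over $Q$ if every finite tuple that is independent from all finite parts of $J$ is independent from $P$. By a pressing down argument, every model can be enlarged to one that has a basis. We prove (Theorem \ref{basis-thm}) that a basis controls the independence of $P$ from \emph{models} as well. Continuity for models is thereby reduced to continuity for finite tuples, which is immediate from superstability.

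Extension follows quickly from continuity. We never try to extend a given long type piece by piece, which is the step that required type-locality in \cite{indep}. We build \emph{some} independent model that realizes all types of single elements, and iterate until it is universal.

No result of \cite{indep} is used, and nothing about frames, prime models, regular types, or orthogonality. Beyond the basics of AECs, we quote the elementary calculus of coheir and a criterion for failure of the order property, both also taken as input in \cite{indep}. For part (3) we add two classical consequences of categoricity. These are stated in Section \ref{prelim-sec}.

Several of the arguments have a history. Those of Section \ref{ss-sec} are known in substance \cite{vd, sstame, bvsat, gv}, \cite[Theorem 8.9]{indep}, and are included to keep the paper self-contained. Lemma \ref{fin-ext} is the usual direct limit argument (see \cite{ext}), and Lemma \ref{small} refines the closing-off in \cite[Lemma 4.7]{indep}. Lemma \ref{long} is modeled on long transitivity in \cite[Section II.6]{shbook}. Lemma \ref{hull} is \cite[Proposition 4.22]{ms}, as adapted in \cite[Section 11]{indep}. Domination of a model by an independent set is a theme of first-order superstability \cite{shfo} and of \cite[Chapter III]{shbook}; on finite character of independent sets see also \cite{js}. The derivation of chain local character follows \cite[Claim III.1.17]{shbook}. What we believe to be new is the argument of Section \ref{basis-sec}, and the treatment of extension in Theorems \ref{ext-lambda} and \ref{ext-all}.

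The paper proceeds as follows. Section \ref{ss-sec} deals with finite tuples, and Section \ref{calc-sec} with extension in a single cardinal. Sections \ref{dom-sec} and \ref{basis-sec} prove the theorem on bases. Section \ref{global-sec} deduces the global properties of coheir, and Section \ref{main-sec} concludes.

\section{Preliminaries}\label{prelim-sec}

We assume familiarity with AECs, Galois types, and monster models \cite{baldwin}. Throughout, $K$ is an AEC with amalgamation. A ``type over $M$'' is the Galois type of a single element. We write $AB$ for $A\cup B$. Inside a monster model $\sea$, $A\equiv_C B$ means that an automorphism fixing $C$ pointwise sends $A$ to $B$, with respect to given enumerations. To \emph{move $A$ over $C$} is to replace it by its image under such an automorphism. If $\seq{M_i:i<\delta}$ is an increasing chain of limit length, $M_\delta$ denotes its union.

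\subsection{Saturation and tameness}

For $\chi>\LS(K)$, $\Ksat{\chi}$ is the class of $\chi$-saturated models in $K_{\ge\chi}$. Such models realize all types of length less than $\chi$ over subsets of size less than $\chi$ \cite[Lemma II.1.14]{shbook}. Two of them of size $\chi$ are isomorphic over any common submodel of smaller size.

A model $N\ge M$ is \emph{universal over $M$} if every extension of $M$ of size $\|M\|$ embeds into $N$ over $M$. The next observation is due to Shelah. It shows that stability in $\|M\|\ge\LS(K)$ gives a universal extension of size $\|M\|$.

\begin{fact}\label{absorb}
Let $\chi$ be an infinite cardinal. Let $\seq{N_i:i\le\chi}$ be increasing continuous in $\sea$, with $N_{i+1}$ realizing all types over $N_i$. Then any set of size at most $\chi$ can be moved over $N_0$ into $N_\chi$.
\end{fact}
\begin{proof}
List the set as $\{a_i:i<\chi\}$. Build increasing continuous embeddings $f_i:N_i\to\sea$ over $N_0$ with $a_i\in f_{i+1}[N_{i+1}]$, using that $N_{i+1}$ realizes $f_i^{-1}(\gtp(a_i/f_i[N_i]))$. Then extend $f_\chi^{-1}$ to an automorphism.
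\end{proof}

$K$ is \emph{$\mu$-tame} if types over models are determined by their restrictions to sets of size at most $\mu$. It is \emph{fully $(<\kappa)$-tame and short} if types of any length over models are determined by their restrictions to fewer than $\kappa$ parameters and fewer than $\kappa$ variables.

\subsection{Coheir}

Let $\kappa>\LS(K)$. For $M$ $\kappa$-saturated, $A\nf_M B$ means that for every sequence $\bar a$ from $A$ of length less than $\kappa$ and every $B_0\subseteq MB$ of size less than $\kappa$, $\gtp(\bar a/B_0)$ is realized in $M$. This relation is \emph{$(<\kappa)$-coheir}. We suppress the ambient model from the notation.

$K$ has the \emph{$(<\kappa)$-order property of length $\kappa$} if some model contains distinct sequences $\seq{\bar a_i:i<\kappa}$, all of one length less than $\kappa$, such that $\gtp(\bar a_i\bar a_j/\emptyset)\ne\gtp(\bar a_{j'}\bar a_{i'}/\emptyset)$ whenever $i<j$ and $i'<j'$.

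\begin{fact}[{\cite[Theorem 5.15]{inf}}, building on \cite{bg}]\label{coheir}
Assume that $K$ is fully $(<\kappa)$-tame and short and does not have the $(<\kappa)$-order property of length $\kappa$. Then $\nf$ is invariant under isomorphisms, is preserved by shrinking either side, and has the following properties, where $M\le N$ are $\kappa$-saturated.
\begin{enumerate}
\item Existence and normality: $A\nf_M M$, and $A\nf_M B$ implies $AM\nf_M BM$.
\item Disjointness: $A\nf_M B$ implies $A\cap B\subseteq M$.
\item Symmetry: $A\nf_M B$ implies $B\nf_M A$.
\item Base monotonicity and transitivity: $A\nf_M NB$ if and only if $A\nf_M N$ and $A\nf_N B$.
\item Uniqueness: if $A\equiv_M A'$, $A\nf_M B$, and $A'\nf_M B$, then $A\equiv_{MB}A'$.
\item Witness: if $A_0\nf_M B_0$ for all $A_0\subseteq A$ and $B_0\subseteq B$ of size less than $\kappa$, then $A\nf_M B$.
\item\label{lc} For every $A$ and $N$ there is a $\kappa$-saturated $M\le N$ with $\|M\|\le(|A|+2)^{<\kappa_r}$ and $A\nf_M N$.
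\end{enumerate}
\end{fact}

We use invariance, monotonicity, normality, and symmetry without comment.

\begin{fact}[{\cite[Lemma 4.8, Theorem 4.13]{inf}}]\label{op}
If $\kappa=\beth_\kappa>\LS(K)$, and $K$ is $(<\kappa)$-tame and stable in some cardinal $\ge\kappa$, then $K$ does not have the $(<\kappa)$-order property of length $\kappa$.
\end{fact}

The next definition unfolds \cite[Definitions 8.1, 8.4]{indep}.

\begin{defin}\label{good-def}
An AEC $K'=K'_{\ge\lambda}$ with $\LS(K')=\lambda$ is \emph{fully good} if it is nonempty, has amalgamation, joint embedding, and no maximal models, is stable in all cardinals $\ge\lambda$, and carries an invariant and monotone relation $\nf$ with the following properties. All models mentioned are in $K'$.
\begin{enumerate}
\item Properties (1)--(5) of Fact \ref{coheir} hold, and $A\nf_M B$ whenever $A_0\nf_M B$ for all $A_0\subseteq A$ of size at most $\lambda$.
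\item Full model continuity: if $\seq{M_i^\ell:i\le\delta}$, $\ell<3$, are increasing continuous, $\delta$ is a limit, and $M_i^0\le M_i^1$, $M_i^0\le M_i^2$, and $M_i^1\nf_{M_i^0}M_i^2$ for all $i<\delta$, then $M_\delta^1\nf_{M_\delta^0}M_\delta^2$.
\item Extension: for all $A$, $B$, $M$ there is $A'\equiv_M A$ with $A'\nf_M B$.
\item Set local character: for all $A$ and $N$ there is $M\le N$ with $\|M\|\le|A|+\lambda$ and $A\nf_M N$.
\item Chain local character: if $\delta>|A|$ is an infinite regular cardinal and $\seq{M_i:i<\delta}$ is increasing, then $A\nf_{M_i}M_\delta$ for some $i<\delta$.
\end{enumerate}
\end{defin}

By uniqueness, (3) implies that a type over $MB$ which does not fork over $M$ has a nonforking extension to every larger set.

\subsection{Superstability and categoricity}

Let $N\le M$ with $N\in K_\mu$. A type $p$ over $M$ \emph{does not $\mu$-split over $N$} if $f(p\rest N_1)=p\rest N_2$ whenever $N\le N_\ell\le M$, $N_\ell\in K_\mu$, and $f:N_1\cong_N N_2$.

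\begin{defin}[{\cite[Definitions 10.1, 10.4]{indep}}]\label{ss-def}
$K$ is \emph{$\mu$-superstable} if:
\begin{enumerate}
\item $\mu\ge\LS(K)$, $K$ is stable in $\mu$, and $K_\mu$ is nonempty with joint embedding and no maximal models.
\item If $\delta<\mu^+$ is a limit and $\seq{M_i:i<\delta}$ is increasing in $K_\mu$ with $M_{i+1}$ universal over $M_i$, then for every type $p$ over $M_\delta$ there is $i<\delta$ such that $p$ does not $\mu$-split over $M_i$.
\end{enumerate}
$K$ is \emph{$\kappa$-strongly $\mu$-superstable} if (1) holds, $\LS(K)<\kappa\le\mu$, $K$ does not have the $(<\kappa)$-order property of length $\kappa$, every member of $K_\mu$ has a $\kappa$-saturated extension in $K_\mu$, and (2) holds for chains of $\kappa$-saturated models with ``is a $(<\kappa)$-coheir'' in place of ``does not $\mu$-split''.
\end{defin}

\begin{fact}\label{categ}
Assume that $K$ also has joint embedding and no maximal models, and is categorical in $\mu>\chi\ge\LS(K)$.
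\begin{enumerate}
\item (\cite[Theorem 2.2.1]{shvi}, \cite{bgvv}) $K$ is $\chi$-superstable.
\item (\cite[Lemma II.1.5]{sh394}) If the model of size $\mu$ is $\chi^+$-saturated, then so is every model of size at least $\min(\mu,h(\chi))$.
\end{enumerate}
\end{fact}

\section{Superstability}\label{ss-sec}

The goal of this section is continuity of coheir for finite tuples. We begin with splitting.

\begin{hypothesis}\label{hyp-ss}
$K$ has amalgamation, is $\mu$-superstable, and is $\mu$-tame.
\end{hypothesis}

By amalgamation, $K_{\ge\mu}$ has joint embedding. If it has no maximal models, let $\sea$ be its monster model. Until the other case is ruled out in Lemma \ref{stable}, we let $\sea$ be a maximal model in that case. Either way, every extension of $M\le\sea$ embeds into $\sea$ over $M$, and isomorphisms between submodels extend to automorphisms. We work inside $\sea$.

\begin{lem}\label{ns}
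Assume that $\gtp(a/M)$ does not $\mu$-split over $N$.
\begin{enumerate}
\item If $N\le M'\le M$, then every embedding $f:M'\to M$ over $N$ extends to an automorphism fixing $a$.
\item If $\gtp(b/M)$ also does not $\mu$-split over $N$, and $a\equiv_{N'}b$ for some $N'\le M$ universal over $N$, then $a\equiv_M b$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), extend $f$ to an automorphism $g$. By nonsplitting, $g(a)$ and $a$ have the same type over every submodel of $f[M']$ of size $\mu$ containing $N$. By tameness $g(a)\equiv_{f[M']}a$, so we can correct $g$.

For (2), let $N\le M'\le M$ with $M'\in K_\mu$, and take $f:M'\to N'$ over $N$. By (1), $aM'\equiv af[M']\equiv bf[M']\equiv bM'$. Now use tameness.
\end{proof}

\begin{lem}\label{ns-chain}
Let $\seq{M_i:i<\delta}$ be increasing in $K_{\ge\mu}$, with $\delta$ a limit. Assume that $M_{i+1}$ is universal over each submodel of $M_i$ of size $\mu$. For every type $p$ over $M_\delta$ there are $i<\delta$ and $N\le M_i$ in $K_\mu$ such that $p$ does not $\mu$-split over $N$.
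\end{lem}
\begin{proof}
We may assume that $\delta$ is regular. Suppose first that $\delta\le\mu$ and that the conclusion fails. By induction on $i<\delta$, choose $N_i^-\le N_i\le N_i'$ in $K_\mu$ such that:
\begin{enumerate}
\item $N_i^-\le M_i$ contains $N_j$ and $N_j'\cap M_i$ for all $j<i$.
\item $N_i\le M_{i+1}$ is universal over $N_i^-$.
\item $N_i'\le M_\delta$, and $p\rest N_i'$ $\mu$-splits over $N_i$.
\end{enumerate}
Then $N_\delta$ contains every $N_i'$. So $p\rest N_\delta$ $\mu$-splits over every $N_i$, contradicting superstability.

If $\delta>\mu$, each submodel of $M_\delta$ of size $\mu$ lies in some $M_i$. Apply the first case to the chain of length $\omega$ which is constantly $M_\delta$.
\end{proof}

\begin{lem}\label{stable}
$K$ is stable in every $\chi\ge\mu$, and $K_{\ge\mu}$ has no maximal models.
\end{lem}
\begin{proof}
Call an increasing continuous chain \emph{universal} if $\|M_i\|=\mu+|i|$ and $M_{i+1}$ is universal over $M_i$ for all $i$.

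We prove stability by induction on $\chi>\mu$. By stability below $\chi$, any model of size $\chi$ is contained in the last member of a universal chain $\seq{M_i:i\le\chi}$. Given a type $p$ over $M_\chi$, take $i$ as in Lemma \ref{ns-chain}. By Lemma \ref{ns}(2), $p$ is determined by $i$ and $p\rest M_{i+1}$. So there are at most $\chi$ such types.

Now suppose that $\sea$ is maximal, of size $\chi$. Then $\chi>\mu$. In a universal chain, if $j<\delta$ and $\delta$ is a limit, then every extension of $M_j$ of size $\|M_\delta\|$ embeds into $M_\delta$ over $M_j$. This is clear if $\|M_k\|=\|M_\delta\|$ for some $k<\delta$. Otherwise $\delta=\|M_\delta\|$ and Fact \ref{absorb} applies.

Build a universal chain up to $M_\omega$, and pick $a\notin M_\omega$. We continue it to length $\chi$ while avoiding $a$. Given $M_\delta$ with $\delta<\chi$ a limit, add $\omega$ further steps arbitrarily. By Lemma \ref{ns-chain}, $\gtp(a/M_\delta)$ does not $\mu$-split over a submodel of some $M_j$, $j<\delta$. Take $f:M_{\delta+\omega}\to M_\delta$ over $M_j$. By Lemma \ref{ns}(1), $f\rest M_\delta$ extends to an automorphism $g$ fixing $a$. Then $g^{-1}f$ fixes $M_\delta$ and its range omits $a$. Replace the new steps by their images under this map.

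In the end $\sea$ embeds into $M_\chi$, which omits $a$. So an isomorphic copy of $\sea$ is not maximal, a contradiction.
\end{proof}

The following is in force until the end of Section \ref{global-sec}.

\begin{hypothesis}\label{hyp} \
\begin{enumerate}
\item Hypothesis \ref{hyp-ss} holds.
\item $\kappa>\LS(K)$, and $K$ is fully $(<\kappa)$-tame and short and does not have the $(<\kappa)$-order property of length $\kappa$.
\item $\theta=\theta^{<\kappa_r}\ge\mu$, $\lambda:=\theta^+$, and $\Ks:=\Ksat{\lambda}$.
\end{enumerate}
\end{hypothesis}

Note that $\kappa_r\le\theta$ and $\lambda^{<\kappa_r}=\lambda$. So for $\chi\in\{\theta,\lambda\}$ and $|A|\le\chi$, Fact \ref{coheir}(\ref{lc}) gives a base of size at most $\chi$. Also, by closing off in $\kappa_r$ steps, any $\theta$ elements of a $\kappa$-saturated model lie in a $\kappa$-saturated submodel of size at most $\theta$. From now on $a$ and $b$ denote \emph{finite tuples}.

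\begin{lem}\label{average}
Let $M\in\Ks$, $M\le N\in K$, and $a\nf_M N$. There is $\seq{a_\xi:\xi<\lambda}$ in $M$ such that for each $B\subseteq N$ of size at most $\theta$, $a_\xi\equiv_B a$ for all large enough $\xi$.
\end{lem}
\begin{proof}
Choose an increasing chain $\seq{M_\xi:\xi<\lambda}$ of $\kappa$-saturated submodels of $M$ of size at most $\theta$, and $a_\xi\in M_{\xi+1}$, such that $a\nf_{M_0}M$ and $a_\xi\equiv_{M_\xi}a$. The union $M_\lambda$ is $\kappa$-saturated, so $B\nf_{M_\zeta}M_\lambda$ for some $\zeta<\lambda$. For $\xi\ge\zeta$ we have $a_\xi\nf_{M_\zeta}B$, and $a\nf_{M_\zeta}B$ by transitivity. Apply uniqueness.
\end{proof}

\begin{lem}\label{finite}
Let $\seq{M_i:i<\delta}$ be increasing in $\Ks$, with $\delta$ a limit.
\begin{enumerate}
\item $M_\delta\in\Ks$.
\item\label{fin-lc} For every finite $a$ there is $i<\delta$ with $a\nf_{M_i}M_\delta$.
\item\label{fin-cont} If $\seq{Q_i:i<\delta}$ is increasing in $\Ks$, $Q_i\le M_i$, and $a\nf_{Q_i}M_i$ for all large enough $i$, then $a\nf_{Q_\delta}M_\delta$.
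\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $\delta$ is regular.

(1) Let $a$ be a single element. By Lemma \ref{ns-chain}, $\gtp(a/M_\delta)$ does not $\mu$-split over some $N\le M_i$ of size $\mu$. Let $C\subseteq M_i$ and $B\subseteq M_\delta$ have size less than $\kappa$. By saturation, a submodel of $M_\delta$ of size at most $\theta$ containing $NCB$ embeds into $M_i$ over $NC$. By Lemma \ref{ns}(1), $B$ can therefore be moved into $M_i$ over $Ca$. This shows that $M_\delta\nf_{M_i}a$. By Lemma \ref{average}, the type of $a$ over any $\theta$ elements of $M_\delta$ is realized in $M_i$.

(2) If $\delta\ge\lambda$, use Fact \ref{coheir}(\ref{lc}). Otherwise apply Lemma \ref{average} with $M=N=M_\delta$. Some $M_i$ contains $a_\xi$ for unboundedly many $\xi<\lambda$. Then $a\nf_{M_i}M_\delta$ by the definition of coheir.

(3) By (2), $a\nf_{M_i}M_\delta$ for all large enough $i$. Use transitivity and then base monotonicity.
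\end{proof}

\begin{lem}\label{aec}
$\Ks$ is a nonempty AEC with $\LS(\Ks)=\lambda$. It has amalgamation, joint embedding, and no maximal models, and is stable in all cardinals $\ge\lambda$.
\end{lem}
\begin{proof}
Let $A\subseteq M\in\Ks$. If $|A|\le\lambda$, use stability in $\theta$ to cover $A$ by a chain of length $\lambda$ of submodels of $M$ of size $\theta$, each realizing all types over the earlier ones. Its union is in $\Ks_\lambda$. By induction on $|A|$ and Lemma \ref{finite}(1), any $A\subseteq M$ lies in a submodel in $\Ks$ of size $|A|+\lambda$. The rest follows from Lemmas \ref{stable} and \ref{finite}(1), since every submodel of $\sea$ extends to a member of $\Ks$.
\end{proof}

\section{Independence calculus in $\lambda$}\label{calc-sec}

Through Section \ref{global-sec}, a \emph{model} is a member of $\Ks$ unless we say otherwise, and a \emph{$\lambda$-model} is a member of $\Ks_\lambda$.

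\begin{lem}\label{rebase}
If $M\le M'$ are $\lambda$-models, $|A|\le\theta$, and $A\nf_M M'$, then some automorphism fixes $A$ pointwise and maps $M'$ onto $M$.
\end{lem}
\begin{proof}
Take a $\kappa$-saturated $M_0\le M$ of size at most $\theta$ with $A\nf_{M_0}M$, so that $A\nf_{M_0}M'$. Let $g$ be an automorphism over $M_0$ mapping $M'$ onto $M$. By uniqueness $g[A]\equiv_M A$, so we can correct $g$.
\end{proof}

\begin{lem}\label{fin-ext}
If $M\le N$ are models, $\|M\|=\lambda$, and $a$ is finite, then there is $a'\equiv_M a$ with $a'\nf_M N$.
\end{lem}
\begin{proof}
By induction on $\chi:=\|N\|$. If $\chi=\lambda$, take a $\kappa$-saturated $M_0\le M$ of size at most $\theta$ with $a\nf_{M_0}M$, and an automorphism $g$ over $M_0$ mapping $M$ onto $N$. By uniqueness, $a':=g(a)$ works.

If $\chi>\lambda$, write $N$ as the union of an increasing continuous chain $\seq{N_i:i<\chi}$ of smaller models with $N_0=M$. We build increasing continuous embeddings $f_i:N_i\to\sea$ over $M$, $i\le\chi$, such that $a\nf_M f_i[N_i]$. At limits use Lemma \ref{finite}(\ref{fin-cont}). At a successor, extend $f_i$ to an automorphism $g$, and take $a'\equiv_M a$ with $a'\nf_M g[N_{i+1}]$. By uniqueness some automorphism $g'$ over $g[N_i]$ sends $a'$ to $a$. Let $f_{i+1}:=g'g\rest N_{i+1}$. Finally, pull $a$ back along an automorphism extending $f_\chi$.
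\end{proof}

\begin{lem}\label{small}
Let $\mathcal M$ be a set of at most $\lambda$ models, and let $|A|\le\lambda$. There is a set $H\supseteq A$ of size $\lambda$ such that for all $M,N\in\mathcal M$:
\begin{enumerate}
\item $H\cap M$ is a $\lambda$-model, $H\cap M\le M$, and $H\nf_{H\cap M}M$.
\item If $N$ realizes all types over $M$, then $H\cap N$ realizes all types over $H\cap M$.
\end{enumerate}
\end{lem}
\begin{proof}
Build increasing sets $H_i\supseteq A$ of size $\lambda$, for $i<\lambda$. Given $H_i$, choose for each $M\in\mathcal M$ a $\lambda$-model $M^i\le M$ containing $H_i\cap M$ with $H_i\nf_{M^i}M$, and put it into $H_{i+1}$. For each pair $M,N$ as in (2) and each type over $M^i$, also put into $H_{i+1}$ a realization $a\in N$ with $a\nf_{M^i}M$. It exists by Lemma \ref{fin-ext}, and by stability only $\lambda$ elements are added.

Let $H:=\bigcup_i H_i$. Then $H\cap M=\bigcup_i M^i$, and (1) follows from base monotonicity and the witness property. For (2), given an element $b$, take $i$ with $b\nf_{M^i}H\cap M$. By uniqueness, the realization chosen for $\gtp(b/M^i)$ realizes $\gtp(b/H\cap M)$.
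\end{proof}

\begin{defin}
$E(\chi)$ is the statement: whenever $M$ is a model, $\|M\|+|A|\le\chi$, and $B$ is \emph{any} set, there is $A'\equiv_M A$ with $A'\nf_M B$.
\end{defin}

\begin{remark}\label{move}
Assume $E(\chi)$, $\|M\|\le\chi$, and $A\nf_M B$. If one of $A$, $BC$ has size at most $\chi$, then $C$ can be moved over $MB$ so that $A\nf_M BC$. Indeed, some automorphism $g$ over $M$ satisfies $A\nf_M g[BC]$, and $g[B]\equiv_{MA}B$ by uniqueness.
\end{remark}

\begin{thm}\label{ext-lambda}
$E(\lambda)$ holds.
\end{thm}
\begin{proof}
Let $M$, $A$, $B$ be given. Take an increasing continuous chain of models $\seq{M_i:i\le\lambda}$ such that $M_0$ is $(\lambda+|B|)^+$-saturated and $M_{i+1}$ realizes all types over $M_i$. Apply Lemma \ref{small} to these models to obtain $H$. All $\lambda$-models are isomorphic, so we may assume that $H\cap M_0=M$. By Fact \ref{absorb} for the chain $\seq{H\cap M_i:i\le\lambda}$, there is $A'\equiv_M A$ inside $H$. By saturation, there is $B'\equiv_M B$ inside $M_0$. Since $H\nf_M M_0$, we have $A'\nf_M B'$. Apply an automorphism over $M$ sending $B'$ to $B$.
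\end{proof}

From now on we use Remark \ref{move} with $\chi=\lambda$ freely.

\begin{lem}[Exchange]\label{exchange}
Let $Q$ be a $\lambda$-model and let $A,B,C$ have size at most $\lambda$. If $A\nf_Q B$ and $AB\nf_Q C$, then $A\nf_Q BC$.
\end{lem}
\begin{proof}
Take a $\lambda$-model $N\supseteq QB$ with $A\nf_Q N$. Move it over $QAB$ so that $AN\nf_Q C$. Then $A\nf_N C$ by base monotonicity, and $A\nf_Q NC$ by transitivity.
\end{proof}

The next lemma will take us through limit stages until continuity is available.

\begin{lem}\label{long}
Let $\gamma\le\lambda$, let $\seq{P_\alpha:\alpha\le\gamma}$ be an increasing continuous chain of $\lambda$-models, and let $Q\le P_0$ be a $\lambda$-model. For $\alpha<\gamma$, let $A_\alpha\subseteq P_{\alpha+1}$, and assume that $A_\alpha\nf_{Q_\alpha}P_\alpha$ for some $\lambda$-model $Q_\alpha\subseteq Q\cup\bigcup_{\beta<\alpha}A_\beta$. Then $\bigcup_{\alpha<\gamma}A_\alpha\nf_Q P_0$.
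\end{lem}
\begin{proof}
Take a $\lambda^+$-saturated $N\ge Q$ with $N\nf_Q P_0$. We build increasing continuous embeddings $f_\alpha:P_\alpha\to\sea$, $\alpha\le\gamma$, such that $f_0$ is the identity and $f_{\alpha+1}[A_\alpha]\subseteq N$.

\enough An automorphism extending $f_\gamma$ fixes $P_0$ and sends $\bigcup_\alpha A_\alpha$ into $N$.

\possible Take unions at limits. Given $f_\alpha$, extend it to an automorphism $g$. Note that $Q':=g[Q_\alpha]\le N$. Choose a $\lambda$-model $S$ with $Q'\le S\le N$ and $g[P_\alpha]\nf_S N$. By $E(\lambda)$ and saturation, there is $A'\subseteq N$ with $A'\equiv_{Q'}g[A_\alpha]$ and $A'\nf_{Q'}S$. By transitivity, $A'\nf_{Q'}g[P_\alpha]$. By uniqueness, some automorphism $g'$ over $g[P_\alpha]$ sends $g[A_\alpha]$ to $A'$. Let $f_{\alpha+1}:=g'g\rest P_{\alpha+1}$.
\end{proof}

\section{Domination and independent sets}\label{dom-sec}

\begin{defin}
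Let $M$ be a $\lambda$-model and let $a$ be finite. A \emph{hull of $a$ over $M$} is a $\lambda$-model $N\supseteq Ma$ such that for every set $B$, $a\nf_M B$ implies $N\nf_M B$.
\end{defin}

\begin{lem}\label{hull}
Every finite tuple has a hull over every $\lambda$-model.
\end{lem}
\begin{proof}
Suppose that $a$ has no hull over $M$. By Lemma \ref{rebase}, it has none over any $\lambda$-model $M'\ge M$ with $a\nf_M M'$. We build increasing continuous chains of $\lambda$-models $M_\xi\le N_\xi$, $\xi<\lambda^+$, such that $M_0=M$, $a\in N_0$, $a\nf_M M_\xi$, and $N_\xi\nf_{M_\xi}M_{\xi+1}$ fails.

\possible At limits use Lemma \ref{finite}(\ref{fin-cont}). At a successor, $N_\xi$ is not a hull over $M_\xi$. So for some $B$ of size less than $\kappa$, $a\nf_{M_\xi}B$ holds and $N_\xi\nf_{M_\xi}B$ fails. Take $M_{\xi+1}\supseteq M_\xi B$ with $a\nf_{M_\xi}M_{\xi+1}$, and any $N_{\xi+1}\supseteq N_\xi M_{\xi+1}$.

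\enough For each $\zeta<\lambda^+$ there is $\eta(\zeta)<\lambda^+$ with $N_\zeta\nf_{M_{\eta(\zeta)}}M_{\lambda^+}$. Let $\xi<\lambda^+$ have cofinality $\lambda$ and be closed under $\eta$. Base monotonicity and the witness property give $N_\xi\nf_{M_\xi}M_{\lambda^+}$, a contradiction.
\end{proof}

\begin{defin}
Let $Q$ be a $\lambda$-model and let $J$ be a set of finite tuples. As an argument of $\nf$, such a set stands for the set of all entries of its members.
\begin{enumerate}
\item $J\nff_Q B$ means that $u\nf_Q B$ for every finite $u\subseteq J$.
\item $J$ is \emph{independent over $Q$} if $J\setminus\{a\}\nff_Q a$ for every $a\in J$.
\end{enumerate}
\end{defin}

\begin{remark}\label{indep-rmk}
Let $J$ be independent over $Q$. By exchange and induction, $u\nf_Q v$ for all disjoint finite $u,v\subseteq J$. Also by exchange, if $J\nff_Q b$ then $J\cup\{b\}$ is independent over $Q$.
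\end{remark}

\begin{lem}\label{indep}
Let $J$ be independent over the $\lambda$-model $Q$, with $|J|\le\lambda$.
\begin{enumerate}
\item\label{indep-fc} If $Y\ge Q$ is a $\lambda$-model and $J\nff_Q Y$, then $J$ is independent over $Y$, and $J\nf_Q Y$.
\item\label{indep-split} If $|C|\le\theta$, there is $J_0\subseteq J$ with $|J_0|\le\theta$ and $J\setminus J_0\nf_Q CJ_0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For $a\in J$ and finite $u\subseteq J\setminus\{a\}$, exchange gives $a\nf_Q uY$. So $J$ is independent over $Y$.

Enumerate $J$ without repetitions as $\seq{a_\alpha:\alpha<|J|}$, and let $J_{\ge\alpha}:=\{a_\beta:\beta\ge\alpha\}$. Let $\seq{R_\alpha:\alpha\le|J|}$ be increasing continuous, with $R_0=Y$ and $R_{\alpha+1}$ a hull of $a_\alpha$ over $R_\alpha$. We show by induction that
\[
J_{\ge\alpha}\nff_Y R_\alpha. \tag{$\ast$}
\]
At limits use Lemma \ref{finite}(\ref{fin-cont}). For the successor step, let $u\subseteq J_{\ge\alpha+1}$ be finite. We have $a_\alpha\nf_Y u$ and $a_\alpha u\nf_Y R_\alpha$, so $a_\alpha\nf_{R_\alpha}u$ by exchange. Hence $R_{\alpha+1}\nf_{R_\alpha}u$, and $u\nf_Y R_{\alpha+1}$ by transitivity.

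By $(\ast)$ and transitivity, $a_\alpha\nf_Q R_\alpha$ for all $\alpha$. Lemma \ref{long}, with $Q_\alpha=Q$, gives $J\nf_Q Y$.

(2) We may assume that $|J|=\lambda$. Take the chain above with $Y=Q$, and choose $\alpha<\lambda$ with $C\nf_{R_\alpha}R_\lambda$. By $(\ast)$ and (1), $J_{\ge\alpha}\nf_Q R_\alpha$. By transitivity, $J_{\ge\alpha}\nf_Q R_\alpha C$. Let $J_0:=J\setminus J_{\ge\alpha}$.
\end{proof}

\section{Bases}\label{basis-sec}

\begin{defin}
Let $Q\le P$ be $\lambda$-models. A \emph{basis of $P$ over $Q$} is a set $J$ of finite tuples from $P$ which is independent over $Q$ and satisfies, for every finite $b$ in $\sea$:
\[
J\nff_Q b \quad\text{implies}\quad P\nf_Q b.
\]
\end{defin}

\begin{lem}\label{basis-exist}
Let $Q\le P_0$ be $\lambda$-models, and let $J_0$ be a set of finite tuples from $P_0$ which is independent over $Q$. Then some $\lambda$-model $P\ge P_0$ has a basis over $Q$ containing $J_0$.
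\end{lem}
\begin{proof}
Suppose not. Then we can build increasing continuous $\seq{(P_\xi,J_\xi):\xi<\lambda^+}$, with $J_\xi$ an independent set of tuples from the $\lambda$-model $P_\xi$, as follows. Choose $b_\xi$ such that $J_\xi\nff_Q b_\xi$ holds and $P_\xi\nf_Q b_\xi$ fails. Let $J_{\xi+1}:=J_\xi\cup\{b_\xi\}$, which is independent by Remark \ref{indep-rmk}, and take $P_{\xi+1}\supseteq P_\xi b_\xi$. The $b_\xi$ are distinct, since by disjointness $b_\xi\in J_\xi$ would put $b_\xi$ inside $Q$.

Choose $C_\xi\subseteq P_\xi$ of size less than $\kappa$ such that $C_\xi\nf_Q b_\xi$ fails. When $\xi$ has cofinality $\lambda$, $C_\xi\subseteq P_\zeta$ for some $\zeta<\xi$. By Fodor's lemma and $\lambda^{<\kappa}=\lambda$, a single set $C$ equals $C_\xi$ for $\lambda^+$ many $\xi$. Any $\lambda$ of the corresponding $b_\xi$ contradict Lemma \ref{indep}(\ref{indep-split}).
\end{proof}

In Lemma \ref{indep}(\ref{indep-fc}), the right hand side has to be a model containing the base. We will need a similar conclusion over a larger base, which the model does not contain. The idea is to map the larger base back onto the old one.

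\begin{lem}\label{basis-change}
Let $J$ be a basis of $P$ over $Q$, and let $Q'\ge Q$ be a $\lambda$-model with $Q'\nf_Q P$. Let $J'$ be disjoint from $J$, with $|J'|\le\lambda$ and $J\cup J'$ independent over $Q'$. Then $J'\nf_{Q'}P$.
\end{lem}
\begin{proof}
Fix $C\subseteq P$ of size less than $\kappa$. It suffices to show that $J'\nf_{Q'}C$. By Lemma \ref{indep}(\ref{indep-split}), partition $J$ as $J_0\cup J_1$ with $|J_0|\le\theta$ and $J_1\nf_Q CJ_0$. Since $CJ_0\nf_Q Q'$, Lemma \ref{rebase} gives an automorphism $g$ which fixes $CJ_0$ pointwise and maps $Q'$ onto $Q$. Composing $g$ with an automorphism over $QCJ_0$, we can also arrange that $I:=g[J']$ satisfies
\[
J_1\nf_Q CJ_0I.
\]
By invariance, $I$ is disjoint from $J_0$, and $J_0\cup I$ is independent over $Q$.

Let $v\subseteq I$, $u_0\subseteq J_0$, and $u_1\subseteq J_1$ be finite. Then $v\nf_Q u_0$ by Remark \ref{indep-rmk}, and $vu_0\nf_Q u_1$ by the display. By exchange, $v\nf_Q u_0u_1$. Thus $J\nff_Q v$, and as $J$ is a basis, $P\nf_Q v$.

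We have shown that $I\nff_Q P$. Since $P$ is a model containing $Q$, Lemma \ref{indep}(\ref{indep-fc}) yields $I\nf_Q P$. In particular $I\nf_Q C$. Apply $g^{-1}$.
\end{proof}

\begin{thm}\label{basis-thm}
Let $J$ be a basis of $P$ over $Q$, and let $X\ge Q$ be a model. If $J\nff_Q X$, then $P\nf_Q X$.
\end{thm}
\begin{proof}
By the witness property we may assume that $\|X\|=\lambda$. List its elements as $\seq{b_\alpha:\alpha<\lambda}$. Let $\seq{Q_\alpha:\alpha\le\lambda}$ be increasing continuous, with $Q_0=Q$ and $Q_{\alpha+1}$ a hull of $b_\alpha$ over $Q_\alpha$. Then $X\le Q_\lambda$. Move this chain over $X$ so that $P\nf_X Q_\lambda$. By transitivity, $J\nff_Q Q_\lambda$.

We build increasing continuous $\seq{(P_\alpha,J_\alpha):\alpha\le\lambda}$, starting from $(P,J)$, such that:
\begin{enumerate}
\item[(a)] $J_\alpha$ is a basis of $P_\alpha$ over $Q_\alpha$.
\item[(b)] $J_\alpha\nff_{Q_\alpha}Q_\lambda$.
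\end{enumerate}
For $\alpha<\lambda$, these two conditions give $b_\alpha\nf_{Q_\alpha}P_\alpha$. Since $Q_{\alpha+1}$ is a hull, they therefore imply:
\begin{enumerate}
\item[(c)] $Q_{\alpha+1}\nf_{Q_\alpha}P_\alpha$.
\end{enumerate}

\enough By (c) and Lemma \ref{long} with $A_\alpha=Q_{\alpha+1}$, we have $Q_\lambda\nf_Q P$.

\possible Suppose that $(P_\alpha,J_\alpha)$ is given, and write $Q':=Q_{\alpha+1}$. By (b) and Lemma \ref{indep}(\ref{indep-fc}), $J_\alpha$ is independent over $Q'$. By Lemma \ref{basis-exist}, some $P_{\alpha+1}\supseteq P_\alpha Q'$ has a basis $J_{\alpha+1}\supseteq J_\alpha$ over $Q'$. Let $J':=J_{\alpha+1}\setminus J_\alpha$. By (a), (c), and Lemma \ref{basis-change}, $J'\nf_{Q'}P_\alpha$. Hence, by $E(\lambda)$ and uniqueness, we can move $(P_{\alpha+1},J_{\alpha+1})$ over $P_\alpha Q'$ so that
\[
J'\nf_{Q'}P_\alpha Q_\lambda.
\]
This preserves (a). To check (b), let $u\subseteq J_\alpha$ and $u'\subseteq J'$ be finite. Then $Q_\lambda\nf_{Q'}u$ by (b) at $\alpha$, and $Q_\lambda u\nf_{Q'}u'$ by the display. By exchange, $Q_\lambda\nf_{Q'}uu'$.

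At a limit $\delta$ take unions. Condition (b) holds by base monotonicity. For $\alpha<\delta$, $J_\alpha$ is independent over $Q_\delta$ by (b) and Lemma \ref{indep}(\ref{indep-fc}). Hence so is $J_\delta$. Finally, let $b$ be finite with $J_\delta\nff_{Q_\delta}b$. For each $\alpha<\delta$, (b) and transitivity give $J_\alpha\nff_{Q_\alpha}b$, so $b\nf_{Q_\alpha}P_\alpha$ by (a). By Lemma \ref{finite}(\ref{fin-cont}), $b\nf_{Q_\delta}P_\delta$. This proves (a) at $\delta$.
\end{proof}

\section{Continuity, extension, and local character}\label{global-sec}

\begin{thm}[Full model continuity]\label{cont}
Let $\seq{M_i^\ell:i<\delta}$, $\ell<3$, be increasing chains of models, with $\delta$ a limit. If $M_i^0\le M_i^1$, $M_i^0\le M_i^2$, and $M_i^1\nf_{M_i^0}M_i^2$ for all $i<\delta$, then $M_\delta^1\nf_{M_\delta^0}M_\delta^2$.
\end{thm}
\begin{proof}
We may assume that $\delta$ is regular. If $\delta\ge\lambda$, any fewer than $\kappa$ elements appear at a single stage, and the result follows from the definition of coheir. So assume that $\delta<\lambda$, and fix $A\subseteq M_\delta^1$ of size less than $\kappa$.

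By induction on $i<\delta$, apply Lemma \ref{small} to $\{M_i^0,M_i^1\}$ to obtain $H_i\supseteq A\cup\bigcup_{j<i}H_j$. Let $Q_i:=H_i\cap M_i^0$ and $N_i:=H_i\cap M_i^1$. These form increasing chains of $\lambda$-models, and $A\subseteq N_\delta$. We have $N_i\nf_{Q_i}M_i^0$, so by transitivity
\[
N_i\nf_{Q_i}M_i^2.
\]
By Lemma \ref{basis-exist}, some $P\ge N_\delta$ has a basis $J$ over $Q_\delta$. Move them over $N_\delta$ so that $P\nf_{N_\delta}M_\delta^2$.

Let $a$ be a finite tuple from $P$. For all large enough $i$ we have $a\nf_{N_i}N_\delta$ by Lemma \ref{finite}(\ref{fin-lc}). By transitivity, $a\nf_{N_i}M_i^2$. By the display and transitivity again, $M_i^2\nf_{Q_i}N_ia$. Now Lemma \ref{finite}(\ref{fin-cont}) gives $a\nf_{Q_\delta}M_\delta^2$.

In particular $J\nff_{Q_\delta}M_\delta^2$. By Theorem \ref{basis-thm}, $P\nf_{Q_\delta}M_\delta^2$. Hence $A\nf_{M_\delta^0}M_\delta^2$, and we conclude by the witness property.
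\end{proof}

One construction gives both extension and chain local character.

\begin{lem}\label{lift}
Let $\seq{M_i:i<\delta}$ be an increasing chain of models, with $\delta$ a limit, and let $B\ge M_\delta$ be a model. Let $\seq{\chi_i:i<\delta}$ be nondecreasing cardinals such that $\|M_i\|+|i|\le\chi_i$ and $E(\chi_i)$ holds. There is an increasing chain of models $N_i\ge M_i$ with $\|N_i\|\le\chi_i$ such that $N_i\nf_{M_i}B$ for all $i\le\delta$, and $N_\delta$ realizes all types over $M_\delta$.
\end{lem}
\begin{proof}
At stage $i<\delta$, let $U:=\bigcup_{j<i}N_j$. Then $U\nf_{M_i}B$ by base monotonicity, together with Theorem \ref{cont} if $i$ is a limit. Choose a model $N_i\supseteq UM_i$ of size at most $\chi_i$ realizing all types over $M_i$. By Remark \ref{move}, move it over $UM_i$ so that $N_i\nf_{M_i}B$.

By Theorem \ref{cont}, $N_\delta\nf_{M_\delta}B$. Given an element $a$, take $i<\delta$ with $a\nf_{M_i}M_\delta$, and $a'\in N_i$ with $a'\equiv_{M_i}a$. By uniqueness, $a'\equiv_{M_\delta}a$.
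\end{proof}

\begin{thm}[Extension]\label{ext-all}
$E(\chi)$ holds for all $\chi\ge\lambda$.
\end{thm}
\begin{proof}
By induction on $\chi$, the first case being Theorem \ref{ext-lambda}. Let $\chi>\lambda$. Any model $M$ of size at most $\chi$ is the union of an increasing chain of models $\seq{M_i:i<\chi}$ with $\|M_i\|\le\lambda+|i|<\chi$. So by Lemma \ref{lift}, for any set $B$ there is a model $N\ge M$ of size at most $\chi$ which realizes all types over $M$ and satisfies $N\nf_M B$.

Iterate this to get an increasing continuous chain $\seq{N^\gamma:\gamma\le\chi}$ of models of size at most $\chi$, where $N^0=M$, $N^{\gamma+1}$ realizes all types over $N^\gamma$, and $N^{\gamma+1}\nf_{N^\gamma}B$. We may take $B$ to be a model containing $M$. By transitivity and Theorem \ref{cont}, $N^\gamma\nf_M B$ for all $\gamma\le\chi$. By Fact \ref{absorb}, any $A$ of size at most $\chi$ can be moved over $M$ into $N^\chi$.
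\end{proof}

\begin{thm}[Local character]\label{loc}
Coheir on $\Ks$ has chain local character and set local character.
\end{thm}
\begin{proof}
Let $\delta>|A|$ be an infinite regular cardinal, and let $\seq{M_i:i<\delta}$ be an increasing chain of models. Put $\chi:=\|M_\delta\|+\delta$. We define chains $\seq{N_i^\gamma:i<\delta}$ of models of size at most $\chi$, for $\gamma\le\chi$. Start with $N_i^0:=M_i$ and take unions at limit $\gamma$. At successors apply Lemma \ref{lift} to the previous chain, with $B=N_\delta^\gamma$ and $\chi_i=\chi$. By transitivity and Theorem \ref{cont}, $N_i^\gamma\nf_{M_i}M_\delta$ for all $\gamma$ and $i$. By Fact \ref{absorb}, $A$ can be moved over $M_\delta$ into $N_\delta^\chi$. It then lies in some $N_i^\chi$, so $A\nf_{M_i}M_\delta$.

For set local character, fix a model $N$. We prove by induction on $\chi\ge\lambda$ that if $|A|\le\chi$, then there are models $M\le P$ of size at most $\chi$ with $M\le N$, $A\subseteq P$, and $P\nf_M N$. For $\chi=\lambda$, apply Lemma \ref{small} to $N$ and a model containing $NA$. For $\chi>\lambda$, list $A$ as $\seq{a_i:i<\chi}$. Inductively choose such a pair $M_i\le P_i$, of size at most $\lambda+|i|$, for the set $\{a_i\}\cup\bigcup_{j<i}P_j$. By disjointness $M_i=P_i\cap N$, so both chains increase. By Theorem \ref{cont}, their unions are as required.
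\end{proof}

\section{The main theorem}\label{main-sec}

\begin{thm}\label{general}
Under Hypothesis \ref{hyp}, $\Ksat{\theta^+}$ is fully good, as witnessed by $(<\kappa)$-coheir. So is $(\Ksat{\theta^+})_{\ge\chi}$ for every $\chi\ge\theta^+$.
\end{thm}
\begin{proof}
The conditions on the class are Lemma \ref{aec}. Those on the relation are Fact \ref{coheir} and Theorems \ref{cont}, \ref{ext-all}, and \ref{loc}. They all pass to a tail of the class; for set local character, enlarge the base and use base monotonicity.
\end{proof}

We now drop the standing hypotheses.

\begin{thm}\label{main}
Let $K$ be a fully $(<\kappa)$-tame and short AEC with amalgamation, and let $n<\omega$.
\begin{enumerate}
\item If $K$ is $\mu$-superstable and $\mu$-tame, $\kappa=\beth_\kappa>\mu$, and $\lambda:=(\mu^{<\kappa_r})^{+(n+1)}$, then $\Ksat{\lambda}$ is fully good.
\item If $K$ is $\kappa$-strongly $\mu$-superstable and $\lambda:=(\mu^{<\kappa_r})^{+(n+1)}$, then $\Ksat{\lambda}$ is fully good.
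\item If $\kappa=\beth_\kappa>\LS(K)$ and $K$ is categorical in some $\mu>\lambda_0:=(\kappa^{<\kappa_r})^{+n}$, then $K_{\ge\min(\mu,h(\lambda_0))}$ is fully good.
\end{enumerate}
In each case the independence relation is $(<\kappa)$-coheir.
\end{thm}
\begin{proof}
In the first two parts let $\theta:=(\mu^{<\kappa_r})^{+n}$. By regularity of $\kappa_r$ and Hausdorff's formula, $\theta^{<\kappa_r}=\theta$. By Theorem \ref{general}, it suffices there to check the rest of Hypothesis \ref{hyp}.

(1) By Lemma \ref{stable}, $K$ is stable in $\kappa$. Fact \ref{op} rules out the order property.

(2) $K$ is $\mu$-tame because $\mu\ge\kappa$. Only condition (2) of Definition \ref{ss-def} remains, so let $\seq{M_i:i<\delta}$ and $p$ be as there. By universality, there are $\kappa$-saturated $M_i'\in K_\mu$ with $M_i\le M_i'\le M_{i+1}$. Strong superstability applies to $\seq{M'_{2i}:i<\delta}$, so $p$ is a coheir over some $M'_{2i}$. By invariance and uniqueness, $p$ does not $\mu$-split over $M'_{2i}$, and hence not over $M_{2i+1}$.

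(3) By amalgamation, having a common extension up to isomorphism is an equivalence relation on $K$. Its classes are AECs with amalgamation and joint embedding. A class with a member of size at least $\kappa>h(\LS(K))$ has arbitrarily large models \cite[Conclusion I.1.11]{shbook}, so it contains the model of size $\mu$. Thus a single class contains $K_{\ge\kappa}$, and it has no maximal models. We apply Fact \ref{categ} to this class.

By Fact \ref{categ}(1), $K$ is $\kappa$-superstable. It is also $\kappa$-tame, and Fact \ref{op} rules out the order property. So Hypothesis \ref{hyp} holds with $\kappa,\lambda_0$ in the roles of $\mu,\theta$. By Lemma \ref{aec} there is a $\lambda_0^+$-saturated model of size $\mu$. By Fact \ref{categ}(2), every model of size at least $\chi:=\min(\mu,h(\lambda_0))$ is $\lambda_0^+$-saturated. Therefore $K_{\ge\chi}=(\Ksat{\lambda_0^+})_{\ge\chi}$, and Theorem \ref{general} applies.
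\end{proof}

The theorem in the abstract follows from part (3) by taking $\kappa$ large enough.

\begin{remark}\label{tame-rmk}
Part (1) of \cite[Theorem 15.1]{indep} says only ``$\mu$-superstable''. Its proof begins by applying \cite[Theorem 10.11]{indep}, whose hypothesis includes $\mu$-tameness (compare the convention in \cite[Remark 10.3]{indep}). We have stated the result accordingly.

Without $\mu$-tameness, the statement fails as soon as there is a strongly compact cardinal $\kappa$. Indeed, one of the Hart--Shelah examples has amalgamation, joint embedding, and arbitrarily large models, is categorical in $\aleph_0$ and $\aleph_1$, and is unstable in every uncountable cardinal (\cite{bk}; see the summary in \cite[Section 3]{bvhs}). It is $\aleph_0$-superstable by Fact \ref{categ}(1), and fully $(<\kappa)$-tame and short by \cite{lc}. By instability, no $\Ksat{\lambda}$ with $\lambda>\kappa$ is fully good.
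\end{remark}

\begin{thebibliography}{BGVV17}

\bibitem[Bal09]{baldwin} J.~T. Baldwin, \emph{Categoricity}, University Lecture Series 50, American Mathematical Society, 2009.

\bibitem[BG17]{bg} W.~Boney and R.~Grossberg, \emph{Forking in short and tame abstract elementary classes}, Ann. Pure Appl. Logic \textbf{168} (2017). arXiv:1306.6562.

\bibitem[BGVV17]{bgvv} W.~Boney, R.~Grossberg, M.~VanDieren, and S.~Vasey, \emph{Superstability from categoricity in abstract elementary classes}, Ann. Pure Appl. Logic \textbf{168} (2017). arXiv:1609.07101.

\bibitem[BK09]{bk} J.~T. Baldwin and A.~Kolesnikov, \emph{Categoricity, amalgamation, and tameness}, Israel J. Math. \textbf{170} (2009), 411--443.

\bibitem[Bon14a]{ext} W.~Boney, \emph{Tameness and extending frames}, J. Math. Log. \textbf{14} (2014).

\bibitem[Bon14b]{lc} W.~Boney, \emph{Tameness from large cardinal axioms}, J. Symb. Log. \textbf{79} (2014), 1092--1119.

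\bibitem[BV17]{bvsat} W.~Boney and S.~Vasey, \emph{Chains of saturated models in AECs}, Arch. Math. Logic \textbf{56} (2017). arXiv:1503.08781.

\bibitem[BV18]{bvhs} W.~Boney and S.~Vasey, \emph{Good frames in the Hart--Shelah example}, Arch. Math. Logic \textbf{57} (2018). arXiv:1607.03885.

\bibitem[GV17]{gv} R.~Grossberg and S.~Vasey, \emph{Equivalent definitions of superstability in tame abstract elementary classes}, J. Symb. Log. \textbf{82} (2017). arXiv:1507.04223.

\bibitem[JS13]{js} A.~Jarden and A.~Sitton, \emph{Independence, dimension and continuity in non-forking frames}, J. Symb. Log. \textbf{78} (2013).

\bibitem[MS90]{ms} M.~Makkai and S.~Shelah, \emph{Categoricity of theories in $L_{\kappa\omega}$, with $\kappa$ a compact cardinal}, Ann. Pure Appl. Logic \textbf{47} (1990), 41--97.

\bibitem[She90]{shfo} S.~Shelah, \emph{Classification theory and the number of non-isomorphic models}, second edition, North-Holland, 1990.

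\bibitem[She99]{sh394} S.~Shelah, \emph{Categoricity for abstract classes with amalgamation}, Ann. Pure Appl. Logic \textbf{98} (1999), 261--294.

\bibitem[She09]{shbook} S.~Shelah, \emph{Classification theory for abstract elementary classes}, Studies in Logic 18, College Publications, 2009.

\bibitem[SV99]{shvi} S.~Shelah and A.~Villaveces, \emph{Toward categoricity for classes with no maximal models}, Ann. Pure Appl. Logic \textbf{97} (1999), 1--25.

\bibitem[Van06]{vd} M.~VanDieren, \emph{Categoricity in abstract elementary classes with no maximal models}, Ann. Pure Appl. Logic \textbf{141} (2006), 108--147.

\bibitem[Vas16a]{indep} S.~Vasey, \emph{Building independence relations in abstract elementary classes}, Ann. Pure Appl. Logic \textbf{167} (2016). arXiv:1503.01366.

\bibitem[Vas16b]{sstame} S.~Vasey, \emph{Forking and superstability in tame AECs}, J. Symb. Log. \textbf{81} (2016), 357--383.

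\bibitem[Vas16c]{inf} S.~Vasey, \emph{Infinitary stability theory}, Arch. Math. Logic \textbf{55} (2016). arXiv:1412.3313.

\bibitem[Vas17a]{primes} S.~Vasey, \emph{Building prime models in fully good abstract elementary classes}, Math. Log. Q. \textbf{63} (2017). arXiv:1509.07024.

\bibitem[Vas17b]{univ} S.~Vasey, \emph{Shelah's eventual categoricity conjecture in universal classes: part I}, Ann. Pure Appl. Logic \textbf{168} (2017), 1609--1642.

\end{thebibliography}

\end{document}
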